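\documentclass[12pt,oneside]{amsproc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newcommand{\Wo}{\mathring{W}}
\newcommand{\sg}{\mathsf g}
\newcommand{\su}{\mathsf u}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[]{On Sharp Estimates of Intermediate Derivatives\\ in Sobolev Spaces with an Arbitrary Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best constants $A_{n,k,p}(a)$ in the inequalities $|f^{(k)}(a)|\le A_{n,k,p}(a)\|f^{(n)}\|_p$, $f\in\Wo^n_p[-1;1]$. Garmanova and Sheipak proved for $p=2$, and conjectured for $1<p\le\infty$, that $A_{n,k,p}$ is largest at the local maximum points nearest to $0$. For each $p\in(1;\infty)$ we prove this for all but finitely many pairs $(n,k)$, and for $p$ near $2$ for all pairs. For all $n$ and $1<p<\infty$, the point $0$ is shown to be a local maximum if $k$ is even and a local minimum if $k$ is odd. For $p=\infty$ and all even $k$, the embedding constant is found explicitly.
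\end{abstract}

\maketitle

\section{Introduction}

Let $\Wo^n_p[-1;1]$ be the space of real functions $f\in W^n_p[-1;1]$ such that $f^{(j)}(\pm1)=0$ for $j<n$. For $0\le k\le n-1$, put
$$
A_{n,k,p}(a):=\sup\{|f^{(k)}(a)|:\ \|f^{(n)}\|_p=1\},\qquad
\Lambda_{n,k,p}:=\max_{a\in[-1;1]}A_{n,k,p}(a).
$$
The function $A_{n,k,p}$ is even, and $\Lambda_{n,k,p}$ is the norm of the embedding $\Wo^n_p\hookrightarrow\Wo^k_\infty$.

For $p=2$, Kalyabin~\cite{Kal} computed these constants for $k\le2$. Mukoseeva and Nazarov~\cite{MN} established, for all $k$, the local property

\smallskip\noindent
(L) \textit{$0$ is a local maximum point of $A_{n,k,p}$ if $k$ is even, and a local minimum point if $k$ is odd.}

\smallskip\noindent
Garmanova and Sheipak~\cite[Theorem~4.1 and its proof]{GS} constructed a majorant of $A^2_{n,k,2}$ that touches it at the local maxima and strictly decreases in $|a|$. For $p=2$, this gives the global property

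\smallskip\noindent
(G) \textit{the maximum of $A_{n,k,p}$ is attained precisely at the local maximum points nearest to $0$.}

\smallskip
In \cite[Sec.~6]{GS2}, they conjectured that the extrema are located in this way for all $1<p\le\infty$; see also the survey~\cite{NS}. The proof in~\cite{GS} rests on identities for Legendre polynomials, and for $p\ne2$ the results known to us concern extreme values of $k$. The case $p=\infty$ was treated in~\cite{GS2} for $k=n-1$ and in~\cite{KS} for $k=0$. Garmanova~\cite{G} recently settled the case $k=0$ for all $p$. In the dual language, \cite{DLO} gives the local maximum at $0$ for $p=1$ and even $k=n-2$.

We prove (L) for all $n,k$ and $1<p<\infty$ (Theorem~\ref{thm:loc}). Our main result, Theorem~\ref{thm:main}, is that (G) holds for every $p\in(1;\infty)$ and \emph{all} $k$ as soon as $n\ge n_0(p)$, and for all $n$ if $p$ is close to $2$ or $k\le1$. For $p=\infty$, we prove the conjecture for all $n$ and even $k$ and compute the constant (Theorem~\ref{thm:inf}). The number $n_0(p)$ is not explicit. We do not settle (G) for the remaining $n<n_0(p)$, or for $p=\infty$ and odd $k$.

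The paper is organized as follows. In Sec.~2, the critical points are described by counting sign changes, a technique also used in~\cite{G}. Section~3 contains an integral representation. In Sec.~4, we treat the case $k/n\to1$ by moving the extremal towards the midpoint through half a period of its oscillation. In Sec.~5, the remaining $k$ are treated by means of a Sonin function. The main theorem is deduced in Sec.~6. Sections~7 and~8 deal with the constants and with the symmetry of extremals.

Except in Sec.~7, we assume that $1<p<\infty$. We write $A=A_{n,k,p}$ and
\begin{gather*}
q=\frac p{p-1},\quad m=n-k,\quad N=n+1,\quad \nu=q(m-1)+1,\\
\phi_p(x)=|x|^{p-1}\sgn x,\quad e_a(x)=\frac{(x-a)_+^{m-1}}{(m-1)!},\quad Jg(a)=\int_{-1}^1e_ag\,dx.
\end{gather*}
Let $\mathcal P_j$ be the space of polynomials of degree at most $j$, and let $\mathcal M=\{g\in L_p[-1;1]:g\perp\mathcal P_{n-1}\}$. The letters $c,C$ denote positive constants.

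\section{Local extrema of the functions $A_{n,k,p}$}

The map $f\mapsto f^{(n)}$ identifies $\Wo^n_p$ with $\mathcal M$, and $f^{(k)}=(-1)^mJf^{(n)}$. By duality (cf.~\cite{GS2}), $A(a)=\|R_a\|_q$, where $R_a$ is the error of the best $L_q$ approximation of $e_a$ from $\mathcal P_{n-1}$. Put
$$
S_a=\frac{R_a}{A(a)}=\frac{e_a}{A(a)}-u_a,\quad u_a\in\mathcal P_{n-1},\qquad g_a=\phi_q(S_a).
$$
Then $g_a$ is the only element of $\mathcal M$ of norm $1$ with $Jg_a(a)=A(a)$. By uniqueness of best approximation,
\begin{equation}\label{eq:refl}
S_{-a}(x)=(-1)^mS_a(-x).
\end{equation}

\begin{lem}\label{lem:count}
Let $r=\lambda\mathbf 1_{x>a}-v$, where $v\in\mathcal P_k$, and let $\lambda,\mu\in\mathbb R$. The measure $r\,dx+\mu\delta_a$ changes sign at most $k+2$ times on $\mathbb R$. If $r(\pm1)=0$, it changes sign at most $k$ times on $(-1;1)$.
\end{lem}

\begin{proof}
For constant $v$ this is clear. Otherwise, Rolle's theorem shows that $r$ has at most $k+1$ zeros other than $a$. In the case of equality, there are zeros on both sides of $a$ and $v'\ne0$ between the two nearest ones, so $r$ has opposite signs on the two sides of $a$. Thus, there are either $k+1$ zeros and one sign change at $a$, or at most $k$ zeros and at most two sign changes at $a$. Zeros at $\pm1$ do not count on $(-1;1)$.
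\end{proof}

\begin{lem}\label{lem:F}
The function $R_a$ changes sign at least $n$ times on $(-1;1)$ and at most $n+1$ times on $\mathbb R$. The quantities $X=R_a(1)$ and $Y=R_a(-1)$ are $C^1$ functions of $a$, and $F=A^q$ satisfies
\begin{equation}\label{eq:F}
F'=|Y|^q-|X|^q,\qquad \nu F=(1-a)|X|^q+(1+a)|Y|^q.
\end{equation}
The functions $F,F',F''$ are continuous in $(a,p)$. Moreover,
\begin{equation}\label{eq:end}
\int_{1-\epsilon<|x|<1}|g_a|^p\,dx\le\frac{2\nu\epsilon}{1-|a|}.
\end{equation}
\end{lem}

\begin{proof}
The lower bound for the number of sign changes follows from $g_a\in\mathcal M$. By Rolle's theorem and Lemma~\ref{lem:count}, the upper bound holds for every element of $e_a+\mathcal P_{n-1}$. Hence each polynomial piece of $R_a$ has only simple zeros on its closed half-line. Indeed, at a multiple zero other than $a$, adding a small linear function would create two more sign changes. A multiple zero at $a$ reduces to this case by a small shift of the knot. (For $n=1$, the pieces are nonzero constants.)

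Put $\mathcal F(\alpha,\beta)=\min_{u\in\mathcal P_{n-1}}\int_{-\alpha}^\beta|e_0-u|^q\,ds$, so that $F(a)=\mathcal F(1+a,1-a)$. The optimal error $R$ is determined by
\begin{equation}\label{eq:orth}
\int_{-\alpha}^\beta\phi_q(R)v\,ds=0,\qquad v\in\mathcal P_{n-1}.
\end{equation}
Since the zeros are simple, the weights $\rho=(q-1)|R|^{q-2}$ are uniformly integrable under small changes of $\alpha,\beta,u,q$. The Jacobian of \eqref{eq:orth} in $u$ is, up to sign, a Gram matrix for $\rho$. By the implicit function theorem, $u$ is $C^1$ in $(\alpha,\beta)$ and, together with its derivatives, is continuous in $q$. By \eqref{eq:orth}, $\mathcal F_\alpha=|Y|^q$ and $\mathcal F_\beta=|X|^q$. As $\mathcal F$ is homogeneous of degree $\nu$, we obtain \eqref{eq:F}.

Finally, since $\mathcal F$ increases in each variable, for $\epsilon<\beta$ we have
$$
\int_{-\alpha}^{\beta-\epsilon}|R|^q\,ds\ge\mathcal F(\alpha,\beta-\epsilon)\ge(1-\epsilon/\beta)^\nu\mathcal F(\alpha,\beta)\ge(1-\nu\epsilon/\beta)\mathcal F(\alpha,\beta).
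$$
The same applies at the left end, and \eqref{eq:end} follows.
\end{proof}

\begin{thm}\label{thm:loc}
Let $1<p<\infty$ and $0\le k\le n-1$. All critical points of $A$ in $(-1;1)$ are nondegenerate. The function $R_a$ changes sign on $(-1;1)$ exactly $n$ times if $a$ is a local maximum point and $n+1$ times if $a$ is a local minimum point. At consecutive maxima, $R_a(1)$ has opposite signs. Property {\rm(L)} holds, and so does {\rm(G)} if $k\le1$.
\end{thm}

\begin{proof}
1) By \eqref{eq:F}, $(X,Y)\ne0$. We claim that $X'Y-XY'\ne0$. Otherwise, for some $\lambda$, the function $Q=\partial_aR_a-\lambda R_a$, defined for $x\ne a$, vanishes at $\pm1$. Differentiating the orthogonality conditions in $a$, we get $\rho Q\,dx-\mu\delta_a\perp\mathcal P_{n-1}$, where $\mu$ is the jump of $\phi_q(R_a)$ at $a$. This measure is nonzero: for $m=1$ we have $\mu>0$, and for $m\ge2$ the derivative $Q^{(m-2)}$ has a jump. So it changes sign at least $n$ times on $(-1;1)$. For $m=1$, this contradicts the second part of Lemma~\ref{lem:count}. For $m\ge2$, we have $\mu=0$, so $Q'$ changes sign at least $n+1$ times and the measure $Q^{(m-1)}$ at least $k+3$ times. This contradicts the first part.

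Thus $(X,Y)$ rotates with nonzero speed. The critical points are given by $|X|=|Y|$. Hence they are nondegenerate, and $(X,Y)$ turns through a right angle between consecutive ones. The number of sign changes of $R_a$ is $n$ if $(-1)^nXY>0$ and $n+1$ if $(-1)^nXY<0$, so these two types of critical points alternate.

2) Let $(-1)^nXY<0$. Differentiation of \eqref{eq:orth} in $\alpha$ gives
$$
\int\rho\,(\partial_\alpha R)\,v\,ds=-\phi_q(Y)v(-\alpha),\qquad v\in\mathcal P_{n-1}.
$$
So the polynomial $\partial_\alpha R$ is orthogonal to $\mathcal P_{n-2}$ with weight $(s+\alpha)\rho$ and has $n-1$ simple zeros in $(-\alpha;\beta)$. Taking $v=\partial_\alpha R$, we see that $Y\partial_\alpha R(-\alpha)<0$. Hence $\mathcal F_{\alpha\beta}=q\phi_q(X)\partial_\alpha R(\beta)<0$. Euler's identity $\alpha\mathcal F_{\alpha\alpha}+\beta\mathcal F_{\alpha\beta}=(\nu-1)\mathcal F_\alpha\ge0$ gives $\mathcal F_{\alpha\alpha}>0$, and likewise $\mathcal F_{\beta\beta}>0$. Therefore, $F''>0$. Consequently, all maxima have $n$ sign changes. Since $A(\pm1)=0$, every minimum is adjacent to a maximum, and so has $n+1$ sign changes.

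3) By \eqref{eq:refl}, the number of sign changes of $R_0$ has the parity of $m$. This proves (L). If $k=0$, then $R_a^{(n-1)}$ changes sign at most once, so there are no minima. If $k=1$, then at a minimum $R_a^{(m-1)}=\mathbf 1_{x>a}-v$ changes sign three times, so the linear function $v$ increases. Then $R_a<0$ near $+\infty$, and hence $X<0$. Since $X$ has opposite signs at consecutive minima, there is only one minimum. In both cases (G) follows.
\end{proof}

\section{An integral representation of intermediate derivatives}

Put $x=\cos\theta$. With $g\in L_p[-1;1]$ we associate the odd periodic function
$$
\sg(\theta)=g(\cos\theta)\sgn\sin\theta\sim\sum_jc_j\sin j\theta,\qquad c_j=\frac2\pi\int_{-1}^1gU_{j-1}\,dx,
$$
where $U_j$ is the Chebyshev polynomial of the second kind. Then $g\in\mathcal M$ if and only if $c_j=0$ for $j<N$. In this case we put $E(w)=\sum_lc_{N+l}w^l$, $|w|<1$, so that
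\begin{equation}\label{eq:cauchy}
w^NE(w)=\frac1\pi\int_{-1}^1\frac{g(x)\,dx}{z-x},\qquad z=\frac{w+w^{-1}}2 .
\end{equation}
For $g=g_b$, we write $E_b$ and $c_j(b)$. For real $j>m$, integration by parts and the beta integral give
\begin{equation}\label{eq:B}
B_j:=\int_0^\infty\frac{\sinh^{m-1}v\,\cosh v}{(m-1)!}\,e^{-jv}\,dv=\frac{j}{\prod_{l=0}^m(j-m+2l)}.
\end{equation}
Let $B=B_N$, and let $\langle\cdot\rangle$ denote the mean over $v>0$ with respect to the probability density proportional to the integrand of $B_N$. Finally, for $a=\cos\tau$, $0<\tau<\pi$, put
$$
\Theta_\tau(v)=\bigl(\sin\tau+ia\tanh\tfrac v2\bigr)^{m-1}(\sin\tau+ia\tanh v).
$$
Each factor here has modulus at most $1$.

\begin{lem}\label{lem:rep}
Let $g\in\mathcal M$. Then $(1-w^2)^{1/p}E$ belongs to the Hardy space $H^p$, and
\begin{equation}\label{eq:hardy}
\begin{gathered}
\|E\|:=\Bigl(\int_0^\pi|E(e^{i\theta})|^p\sin\theta\,d\theta\Bigr)^{1/p}\le C\|g\|_p,\\
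|E(w)|\le\frac{C\|g\|_p}{(|1-w^2|(1-|w|))^{1/p}},\qquad |c_{N+l}|\le C(l+1)\|g\|_p,
\end{gathered}
\end{equation}
where $C$ depends only on $p$ and is locally bounded. For real $V\in\mathcal P_k$,
\begin{equation}\label{eq:rep}
\int_{-1}^1Ve_ag\,dx=B\Re\Bigl[(-i)^{m+1}e^{iN\tau}\bigl\langle V(\cos(\tau+iv))\,\Theta_\tau(v)E(e^{i\tau-v})\bigr\rangle\Bigr].
\end{equation}
If $b$ is a local maximum point of $A$, then $E_b$ has no zeros in the disc. At consecutive maxima, $c_N(b)$ has opposite signs.
\end{lem}

\begin{proof}
By density, it suffices to prove \eqref{eq:hardy} and \eqref{eq:rep} for finite sine sums. The first bound follows from \eqref{eq:cauchy} and M.~Riesz's theorem on the Hilbert transform. The other two follow from the standard bounds for the values and coefficients of an $H^p$ function.

The left-hand side of \eqref{eq:rep} is the imaginary part of
$$
\int_0^\tau V(\cos\theta)\frac{(\cos\theta-a)^{m-1}}{(m-1)!}\,e^{iN\theta}E(e^{i\theta})\sin\theta\,d\theta.
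$$
Replace the path by the vertical rays issuing from $0$ and $\tau$. The first ray gives a real number. On the second, $\cos\theta-a=-i\sinh v\,(\sin\tau+ia\tanh\frac v2)$ and $\sin\theta=\cosh v\,(\sin\tau+ia\tanh v)$, which gives \eqref{eq:rep}.

At a local maximum, let $\Pi$ be the monic polynomial of degree $n$ vanishing at the sign changes of $g_b$. Then $\Pi(z)\int\frac{g_b\,dx}{z-x}=\int\frac{g_b\Pi\,dx}{z-x}$, and $g_b\Pi$ has the constant sign of $R_b(1)$. Hence the last integral does not vanish off $[-1;1]$, and $c_N(b)$ has the sign of $R_b(1)$. It remains to apply Theorem~\ref{thm:loc}.
\end{proof}

Formula \eqref{eq:rep} also holds when the sine series starts at any index greater than $m+\deg V$; then $E$ may have a pole at $0$.

In Secs.~4 and~5 we consider a sequence of triples $(n,k,p)$ with $n\to\infty$ and $p\to p_0\in(1;\infty)$, and pass to subsequences freely. The symbols $O$ and $o$ refer to this sequence. Throughout these sections, \emph{$a=\cos\tau\ge0$ is a global maximum point of $A$.}

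\section{The case $(n-k)/n\to0$}

Put $t=m/N\to0$ and $h=\pi/N$. Note that $mh^2=\pi th=\pi^2t^2/m$. We may assume that either $m=1$ or $m\ge2$ along the whole sequence.

We first describe the distribution of $\zeta=v/t$. Since $\langle e^{\lambda v}\rangle=B_{N-\lambda}/B_N$, formula \eqref{eq:B} shows that $\zeta_0:=\langle\zeta\rangle\to1$, that the cumulant of $\zeta$ of order $j$ is $O(m^{1-j})$, and that $\langle e^{Cv}\rangle\to1$. We write $Z$ for any nonnegative function with $\langle Z^j\rangle=O(1)$ for every $j$. Examples are $\zeta$, $e^{Cv}$, $\sqrt m\,|\zeta-\zeta_0|$, and their products. The density of $v$ is $v^{m-1}e^{-Nv}$ times an increasing function, so $\langle\zeta^{-\alpha}\rangle\le m^\alpha\Gamma(m-\alpha)/\Gamma(m)$ for $0<\alpha<m$. H\"older's inequality now gives the following rule, which we use for all means below.

\smallskip
\textit{Suppose that $|\varphi|\le C(1+\zeta^{-1/p})$, or that $m\ge2$ and $|\varphi|\le C(1+\zeta^{-1-1/p})$. Then $\langle Z|\varphi|\rangle=O(1)$. If also $\varphi\to0$ locally uniformly on $(0;\infty)$, then $\langle Z|\varphi|\rangle\to0$.}

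\smallskip
Take the test function with $E=w^j(1+e^{-2t}w^2)^{-2}$, where $j\in\{0,1\}$ has the parity of $k$. Then $\|g\|_p\le Ct^{1/p-2}$ and, by \eqref{eq:rep}, $|Jg(0)|\ge cBt^{-2}$. Together with \eqref{eq:hardy} and $|1-e^{2i\tau-2v}|\ge|\sin\tau+ia\tanh v|$, this gives
$$
cBt^{-1/p}\le A(0)\le A(a)\le CBt^{-1/p}(\sin\tau+t)^{1/q}.
$$
Hence $a\le1-c$. \emph{All points $b=\cos\tau_b$ in this section satisfy $|b-a|=O(h)$.} By \eqref{eq:F}, $|F'|\le C\nu F$ near $a$, so $A(b)/A(a)\to1$. Put
$$
\Omega_b(\zeta)=\frac{B}{A(b)}(-i)^{m+1}e^{iN\tau_b}E_b(e^{i\tau_b-t\zeta}),\qquad\Re\zeta>0 .
$$
By Lemma~\ref{lem:rep} and Cauchy's inequality, for $\zeta>0$, bounded real $\eta$, and $j=0,1$,
\begin{equation}\label{eq:Om}
\Re\langle\Theta_{\tau_b}\Omega_b\rangle=1,\qquad|\Omega_b^{(j)}(\zeta+i\eta)|\le C(1+\zeta^{-j-1/p}).
\end{equation}
With $s=x-b$, fixed $j\ge0$, and $M=N+O(1)$, formula \eqref{eq:rep} also gives
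\begin{equation}\label{eq:loc}
\int s^je_bg_b\,dx=O(t^j)A(b),\qquad\int s^je_b\sin M\theta\,dx=O(t^j)A(b).
\end{equation}
Summing \eqref{eq:end} over dyadic intervals, we obtain
\begin{equation}\label{eq:end2}
\Bigl(\int_0^\epsilon+\int_{\pi-\epsilon}^\pi\Bigr)|\sg_b|^p\,d\theta\le Cm\epsilon,\qquad0<\epsilon\le\pi/2.
\end{equation}
Finally, put
$$
\su_b(\theta)=u_b(\cos\theta)\sin\theta=\sum_{j<N}d_j(b)\sin j\theta,\qquad I_j(b)=\int s^j|g_b|^p\,dx .
$$

\begin{lem}\label{lem:tail}
For fixed $j\ge1$ and $l$, we have $I_j(b)=O(t)$, $c_{N+l}(b)=O(t^{1/p})$, and $d_{N-l}(b)=O(t^{1/q})$. If $b\to0$ is a local maximum point, then
$$
|c_N(b)|\ge ct^{1/p},\qquad d_{N-1}(b)=o(t^{1/q}).
$$
\end{lem}

\begin{proof}
We omit the index $b$. By \eqref{eq:hardy} and \eqref{eq:loc}, the numbers $c_{N+l}$ and $d_{N-l}=\frac2\pi\int(e/A-S)\sin(N-l)\theta\,dx$ are bounded. Put $K_j=\int s^jgu\,dx$. Then $I_j=O(t^j)-K_j$, and
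$$
K_1=\tfrac\pi4c_Nd_{N-1},\qquad K_2=\tfrac\pi8(c_Nd_{N-2}+c_{N+1}d_{N-1})-2bK_1.
$$
We have $sS'=(m-1)S-ku+u_1$, where $u_1=(n-1)u-su'\in\mathcal P_{n-2}$. Multiply this by $qs^jg$, $j=1,2$, and integrate by parts:
\begin{align*}
\bigl[s^2|S|^q\bigr]_{-1}^1-(\nu+1)I_1&=-qkK_1,\\
\bigl[s^3|S|^q\bigr]_{-1}^1-(\nu+2)I_2&=-qkK_2+q(n-1)bK_1+\tfrac{q\pi}8c_Nd_{N-2}.
\end{align*}
By \eqref{eq:F}, the left-hand sides are $O(m)$. Hence $K_1,K_2,I_1,I_2$ are $O(t)$, and $|I_j|\le CI_2$ for $j>2$.

The $L_1$ norm of $(\cos\theta-b)^2\sin\theta\,\sg(\theta)$ is at most $CI_2^{1/p}$. So the Taylor coefficients of $(1-2bw+w^2)^2(1-w^2)E$ are uniformly $O(t^{1/p})$, and the functions $t^{-1/p}E$ are locally bounded in the disc. Similarly, $\int s^2|S|\,dx=O(t^{1/q})$. By \eqref{eq:loc}, the coefficients of $(\cos\theta-b)^2\su$ with indices $N+O(1)$ are therefore $O(t^{1/q})$. They determine $d_{N-1},d_{N-2},\dots$ through a triangular system, whence $d_{N-l}=O(t^{1/q})$.

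At a critical point, $|S(\pm1)|^q=\nu/2$. If $b\to0$, the two identities now give $K_1=o(t)$ and $|K_2|\ge ct$. So no limit of $t^{-1/p}E$ vanishes identically. At a local maximum, Lemma~\ref{lem:rep} and Hurwitz's theorem give $|c_N|\ge ct^{1/p}$, and then $K_1=o(t)$ gives the last assertion.
\end{proof}

\begin{lem}\label{lem:comp}
Let $a=O(h)$, $b=\cos(\tau+\delta)$, $\delta=O(h)$, and $d_{N-1}(b)\sin N\delta=o(t^{1/q})$. Then $\Omega_a-\Omega_b\to0$ locally uniformly and, for fixed $l$,
$$
c_{N+l}(b)=e^{-iN\delta}c_{N+l}(a)+o(t^{1/p}),\qquad d_{N-l}(b)=e^{-iN\delta}d_{N-l}(a)+o(t^{1/q}).
$$
\end{lem}

\begin{proof}
Put $\chi=(1+\sin\theta)/2$, $\mathsf f(\theta)=\sg_a(\theta-\delta)$, and $d\lambda=\chi|\sin\theta|\,d\theta$ on $[-\pi;\pi]$. The sine series of
$$
\tilde\sg(\theta)=\chi(\theta)\sg_a(\theta-\delta)+\chi(-\theta)\sg_a(\theta+\delta)
$$
starts with the term $\frac12c_N(a)\sin N\delta\,\sin(N-1)\theta$. For $\theta=\tau+\delta+iv$, we have $|\chi(-\theta)|+|\Theta_{\tau+\delta}-\Theta_\tau|\le t^2Z$. So \eqref{eq:rep} gives $J\tilde g(b)=A(a)(1+O(t^2))$. Since $A(a)\ge A(b)$,
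$$
\int\mathsf f\,\phi_p(\sg_b)\,d\lambda=\int\tilde gS_b\,dx=\frac{J\tilde g(b)}{A(b)}-\frac\pi4c_N(a)d_{N-1}(b)\sin N\delta\ge1-o(t).
$$
Further, $\int|\sg_b|^pd\lambda=1$ and $\int|\mathsf f|^pd\lambda=\int_0^\pi|\sg_a|^pW\,d\theta$. Here $W=\sin\theta\,(\cos\delta+\cos\theta\sin2\delta)$ on $[|\delta|;\pi-|\delta|]$ and $W=O(h)$ elsewhere. By \eqref{eq:end2},
$$
\int|\mathsf f|^pd\lambda=\cos\delta+(a+I_1(a))\sin2\delta+O(mh^2)=1+o(t).
$$
The function $D(x,y)=|x|^p-px\phi_p(y)+(p-1)|y|^p$ is positive for $x\ne y$, and we have shown that $\int D(\mathsf f,\sg_b)\,d\lambda=o(t)$. By homogeneity and compactness, for every $\epsilon>0$,
$$
|x-y|^p+|\phi_p(x)-\phi_p(y)|^q\le\epsilon|y|^p+C_\epsilon D(x,y).
$$
As $\int|\sg_b|^p\cos^2\theta\,d\lambda=O(t)$, we conclude that $\int|\mathsf f-\sg_b|^pd\lambda\to0$ and
\begin{equation}\label{eq:close}
\int\bigl(|\mathsf f-\sg_b|^p+|\phi_p(\mathsf f)-\phi_p(\sg_b)|^q\bigr)\cos^2\theta\,d\lambda=o(t).
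\end{equation}

By convexity, the first relation gives $\|\tilde g-g_b\|_p\to0$. Applying \eqref{eq:hardy} to this difference, with $N-1$ in place of $N$, we get $\Omega_a-\Omega_b\to0$ on $(0;\infty)$. By Vitali's theorem, the convergence is locally uniform in the half-plane.

Put $P=\chi\cos^2\theta\sin\theta$. By \eqref{eq:close}, the Fourier coefficients of $P(\mathsf f-\sg_b)$ are $o(t^{1/p})$, and a triangular system gives the assertion on $c_{N+l}$. Next, let
$$
\mathsf S_b=|\sin\theta|\,\phi_p(\sg_b)=e_b(\cos\theta)\sin\theta/A(b)-\su_b.
$$
By \eqref{eq:close}, the Fourier coefficients of $P(\mathsf S_a(\cdot-\delta)-\mathsf S_b)$ are $o(t^{1/q})+O(h)$. The factors $\cos^2(\theta+\delta)$ and $\cos^2\theta$ differ from $(\cos\theta-a)^2$ and $(\cos\theta-b)^2$ by trigonometric polynomials with coefficients $O(h)$. So, by \eqref{eq:loc}, the terms containing $e_a$ and $e_b$ contribute $O(t)$ to the coefficients with indices $N+O(1)$. A triangular system again gives the assertion on $d_{N-l}$.
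\end{proof}

\begin{lem}\label{lem:sym}
If $a=O(h)$, then every limit of $\Omega_a$ is real on $(0;\infty)$ and, for odd $l$,
$$
c_{N+l}(a)=o(t^{1/p}),\qquad d_{N-l}(a)=o(t^{1/q}),\qquad I_l(a)=o(t).
$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:tail}, Lemma~\ref{lem:comp} applies to $b=-a$. By \eqref{eq:refl}, $\Omega_{-a}=\overline{\Omega_a}$ on $(0;\infty)$, and replacing $a$ by $-a$ multiplies $c_{N+l}$ and $d_{N-l}$ by $(-1)^{k+l}$. Since $|c_N(a)|\ge ct^{1/p}$, we get $e^{-iN\delta}=(-1)^k+o(1)$. This gives all the assertions except the last.

Let $l$ be odd. The integral $\int x^lg_au_a\,dx$ is a fixed combination of products $c_{N+j}d_{N-j'}$ with $j+j'$ odd. Hence $K_l=o(t)$. It remains to check that $\int s^le_ag_a\,dx=o(t)A(a)$. For $l>1$, this is \eqref{eq:loc}. For $l=1$, the integral equals $tA(a)(\langle\zeta\Im\Omega_a\rangle+o(1))$ by \eqref{eq:rep}.
\end{proof}

\begin{lem}\label{lem:shift}
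We have $a\le(\frac12+o(1))h$.
\end{lem}

\begin{proof}
We omit the index $a$. Denote by $\varrho$ any quantity that is $O(mh^2)+o(mah)$ in general and is $o(mh^2)$ if $a=O(h)$. Put $\ell=h\cot\tau-h^2/2$.

1) \textit{The shifted function.} Let $Q$ be the trigonometric polynomial of degree at most $2$ with $Q(\tau)=1$ and $Q'(\tau)=Q(-\tau)=Q(0)=Q(\pi)=0$. Put $\chi_0=Q^2\cos^{2L}\frac{\theta-\tau}2$. For a large fixed $L$ and $0\le\theta\le\pi$,
$$
\chi_0(\theta)+\chi_0(-\theta)\le(1+C(\theta-\tau)^2)\cos^{2L}\tfrac{\theta-\tau}2\le1.
$$
Now let $\chi=3\chi_0^2-2\chi_0^3$. Then $\chi\ge0$ and $\chi(\theta)+\chi(-\theta)\le1$. The function $1-\chi$ has a zero of order at least four at $\tau$, and so does $\chi$ at $-\tau$, $0$, $\pi$. The coefficients of $\chi$ are continuous in $\tau$, and $\chi(\pi-\theta)=\chi(\theta)$ if $\tau=\pi/2$. Define
$$
\tilde\sg(\theta)=-\chi(\theta)\sg(\theta-h)-\chi(-\theta)\sg(\theta+h)+(1-\chi(\theta)-\chi(-\theta))\sg(\theta).
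$$
Since $Nh=\pi$, the corresponding function $\tilde E$ is given, for $w=e^{i\theta}$, by
\begin{equation}\label{eq:Et}
\tilde E(w)=E(w)+\chi(\theta)[E(we^{-ih})-E(w)]+\chi(-\theta)[E(we^{ih})-E(w)].
\end{equation}

2) \textit{Its norm.} The function $V=\chi|\sin\theta|$ is bounded in $C^3$. By convexity, Taylor's formula, and \eqref{eq:end2},
\begin{align*}
\|\tilde g\|_p^p&\le1+\int_{-\pi}^\pi(V(\theta+h)-V(\theta))|\sg|^p\,d\theta\\
&=1+\int_{-1}^1\Bigl(h\psi_1+\frac{h^2}2\psi_2\Bigr)|g|^p\,dx+O(mh^3),
\end{align*}
where $\psi_j(\cos\theta)=(V^{(j)}(\theta)+V^{(j)}(-\theta))/\sin\theta$ for $0<\theta<\pi$. These are algebraic polynomials with bounded degrees and coefficients. We have $\psi_1(a)=\cot\tau$ and $\psi_2(a)=-1$, and $\psi_1$ is odd if $\tau=\pi/2$. Expanding them in powers of $s$ and using Lemmas~\ref{lem:tail} and~\ref{lem:sym}, we obtain
\begin{equation}\label{eq:norm}
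\|\tilde g\|_p\le1+\ell/p+\varrho.
\end{equation}

3) \textit{The functional.} Let $\tau'=\tau+h+\sigma$, $|\sigma|\le h/2$, and $a'=\cos\tau'$. From the definition of $\Theta$,
$$
\frac{\Theta_{\tau'}}{\Theta_\tau}=\Bigl(\frac{\sin\tau'}{\sin\tau}\Bigr)^me^{T(\zeta)},\quad T(0)=0,\quad|\Re T|\le Cmh(a+h)\min(v^2,1),\quad|T'(\zeta)|\le Ct^2.
$$
If $m=1$, take $\sigma=0$. If $m\ge2$, use the intermediate value theorem to choose $\sigma$ with $N\sigma=-\langle\Im T\rangle$. In both cases $\sigma=O(t^2h)$, and $\psi=N\sigma+\Im T$ satisfies $|\psi|\le t^2m^{-1/2}Z$.

For $\theta=\tau'+iv$, we have $|1-\chi(\theta)|+|\chi(-\theta)|\le t^4Z$. Also, $h/t=\pi/m$. By \eqref{eq:Om} and \eqref{eq:Et}, replacing $\tilde E(w)$ by $E(we^{-ih})$ in \eqref{eq:rep} changes $J\tilde g(a')/A(a)$ by $O(t^4/m)=o(mh^2)$. Thus, with $\Delta(\zeta)=\Omega(\zeta-i\sigma/t)-\Omega(\zeta)$,
\begin{align*}
-\frac{J\tilde g(a')}{A(a)}\Bigl(\frac{\sin\tau}{\sin\tau'}\Bigr)^m&=\Re\bigl\langle e^{\Re T+i\psi}\Theta_\tau(\Omega+\Delta)\bigr\rangle+o(mh^2)\\
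&=1+\Re\langle\Theta_\tau\Delta\rangle-\langle\psi\Im(\Theta_\tau\Omega)\rangle+\varrho.
\end{align*}
Here we used $\psi^2\le t^4Z/m$ and $|\Delta|\le Cmh^2(1+\zeta^{-1-1/p})$; note that $\Delta=0$ if $m=1$.

The first mean in the last line is $O(mh^2)$, and so is the second if $m=1$. If $m\ge2$, then $\langle\psi\rangle=0$, so we may subtract from $\Theta_\tau\Omega$ its value at $\zeta_0$. Since $|\partial_\zeta\Theta_\tau|\le Cmat$, the difference is at most $C(1+mat)|\zeta-\zeta_0|(1+\zeta^{-1/p})$. So the second mean is $O((1+mat)t^2/m)=O(mh^2)+o(mah)$.

If $a=O(h)$, then $\Theta_\tau\to1$ and, by Lemma~\ref{lem:sym}, the functions $\Im(\Theta_\tau\Omega)$, $\partial_\zeta\Im(\Theta_\tau\Omega)$, and $\Re(\Theta_\tau\Delta)/(mh^2)$ tend to $0$ locally uniformly. Both means are then $o(mh^2)$. By Bernoulli's inequality,
\begin{equation}\label{eq:func}
|J\tilde g(a')|/A(a)\ge1+m\ell+\varrho.
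\end{equation}

4) \textit{The failure of orthogonality.} Write $\chi(\theta)-\chi(-\theta)=\sum_r\beta_r\sin r\theta$. By \eqref{eq:Et}, $\tilde\sg$ has boundedly many nonzero coefficients with indices below $N$, and
$$
\tilde c_{N-l}=\frac h2\sum_{j\ge0}j\beta_{j+l}c_{N+j}+O(h^2t^{1/p}),\qquad l\ge1.
$$
Hence $\int\tilde gu_{a'}\,dx=\frac\pi2\sum_l\tilde c_{N-l}d_{N-l}(a')=O(ht)$. If $a=O(h)$, then $\beta_r\to0$ for even $r$. Moreover, Lemma~\ref{lem:comp} applies to $b=a'$, because $N\delta\to\pi$. By Lemma~\ref{lem:sym}, $c_{N+j}d_{N-l}(a')=o(t)$ whenever $j+l$ is odd. So $\int\tilde gu_{a'}\,dx=\varrho$.

5) Since $A(a')\le A(a)$ and $\|S_{a'}\|_q=1$,
$$
\frac{|J\tilde g(a')|}{A(a)}\le\Bigl|\int\tilde g\,(S_{a'}+u_{a'})\,dx\Bigr|\le\|\tilde g\|_p+\varrho.
$$
By \eqref{eq:norm} and \eqref{eq:func}, $(m-1/p)\ell\le\varrho$. But $m-1/p\ge m/q$ and $\ell\ge h(a-h/2)$. This gives first $a=O(h)$. Then $\varrho=o(mh^2)$, and the lemma follows.
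\end{proof}

\begin{lem}\label{lem:I}
If $m/N\to0$, then, for large $n$, the function $A$ has no local maxima in $[0;a)$.
\end{lem}

\begin{proof}
Otherwise, let $b=\cos(\tau+\delta)$ be the one nearest to $a$. By Lemma~\ref{lem:shift}, $0<N\delta\le\pi/2+o(1)$. By Lemmas~\ref{lem:tail} and~\ref{lem:comp}, $c_N(b)/c_N(a)=e^{-iN\delta}+o(1)$. But this ratio is real and negative by Lemma~\ref{lem:rep}, a contradiction.
\end{proof}

\section{The case $n-k\ge cn$}

Put $\omega=\sqrt{N^2-m^2}$ and $r=\omega/(N+m)$. Then $\omega\to\infty$ and $\omega\le Cm$. We may assume that $r\to r_0<1$, that $(2m-1)/\omega^2\to\gamma\in[0;1]$, and that $k$ is constant modulo $4$. If $r_0>0$, then $\gamma=0$.

Let $Y_j=J(\sqrt{1-x^2}\,U_{j-1})$. Integrating the Chebyshev equation $m$ times, we get
$$
(1-x^2)Y_j''+(2m-1)xY_j'+(j^2-m^2)Y_j=0.
$$
By \eqref{eq:B} and \eqref{eq:rep}, for $j\ge N$,
$$
Y_j(0)=B_j\sin\tfrac{\pi(j-m)}2,\qquad Y_j'(0)=-\tfrac{j(j+1+m)}{j+1}B_{j+1}\cos\tfrac{\pi(j-m)}2.
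$$
The function $j\mapsto B_j$ is log-convex, and $\frac{B_{j+2}}{B_j}=\frac{(j+2)(j-m)}{j(j+2+m)}$. Therefore,
$$
\frac{j-1-m}{j+1+m}\le\Bigl(\frac{B_{j+1}}{B_j}\Bigr)^2\le\frac{j+2-m}{j+2+m}.
$$
It follows that $B_{N+l}/B\to r_0^l$, that $B_{N+1}\ge crB$ if $k\ge1$, and that
$$
B_{N+l}\le\sqrt3\,rB\Bigl(1+\frac{l-1}{2N+3}\Bigr)^{-m}\le CrB\,l^{-10},\qquad l\ge1.
$$
The Sonin function $(j^2-m^2)Y_j^2+(1-x^2)(Y_j')^2$ has derivative $-4mx(Y_j')^2$. Hence $|Y_j|\le CB_j$. By \eqref{eq:hardy}, for $g\in\mathcal M$ of bounded norm, the function $y=Jg$ satisfies $y=c_NY_N+O(rB)$ and
\begin{equation}\label{eq:ode}
\begin{gathered}
(1-x^2)y''+(2m-1)xy'+\omega^2y=\mathcal R,\\
\mathcal R=-\sum_{l\ge1}l(2N+l)c_{N+l}Y_{N+l}=O(\omega B).
\end{gathered}
\end{equation}
In particular, the functions $y(\xi/\omega)/B$ are relatively compact in $C^1_{\rm loc}(\mathbb R)$. We may assume that $Y_N(\xi/\omega)/B\to\eta(\xi)$. By the initial data, $\eta$ is a nonzero solution of $\eta''+\gamma\xi\eta'+\eta=0$ with the parity of $k$. Consequently, $A(a)\asymp B$.

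If $r_0>0$, the equations and initial data give $Y_{N+l}(\xi/\omega)/B\to r_0^l\Re(i^{k+l}e^{-i\xi})$. So, whenever $E$ converges locally uniformly to a function $H$,
\begin{equation}\label{eq:lim}
y(\xi/\omega)/B\to\Re\bigl(i^ke^{-i\xi}H(ir_0)\bigr).
\end{equation}
For $y=Jg_a$, we have $M:=A(a)=y(a)=\max|y|$. We shall use the identity
\begin{equation}\label{eq:en}
\mathcal E'=-4mx(y')^2+2y'\mathcal R,\qquad\text{where}\quad\mathcal E=\omega^2y^2+(1-x^2)(y')^2.
\end{equation}

\begin{lem}\label{lem:near}
We have $\omega a=O(1)$.
\end{lem}

\begin{proof}
Suppose that $\omega a\to\infty$; then also $ma\to\infty$. Let $a'\in[0;a)$ be the least number such that $y'>0$ on $(a';a)$. By \eqref{eq:ode}, $y''\le-\omega^2M/3$ at the points of $[a';a]$ where $y\ge M/2$. So $y(x_1)=M/2$ for some $x_1>a'$ with $a-x_1\le2/\omega$, and $\int_{x_1}^a(y')^2\,dx\ge c\omega M^2$. For $a'\le x\le x_1$, identity \eqref{eq:en} gives
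$$
y'(x)^2\ge\mathcal E(x)-\mathcal E(a)\ge(cma-C)\omega M^2.
$$
Hence $a'=0$. Since $|y|\le M$, it follows that $a^2\cdot ma\omega\le C$, and so $ma/\omega\to0$ and $a\to0$. Now \eqref{eq:ode} shows that $y(a+\xi/\omega)/M\to\cos\xi$. This contradicts the monotonicity of $y$ on $[0;a]$.
\end{proof}

\begin{lem}\label{lem:even}
Let $r_0>0$, and let $b=O(1/\omega)$ be a local maximum point of $A$. Then every limit $H$ of $E_b$ is even and has no zeros in the disc.
\end{lem}

\begin{proof}
In statements about limits, we write $p,q$ for the limiting exponents. Let $\omega b\to\xi_b$, and put
$$
\mathcal L(H)=i^ke^{-i\xi_b}H(ir_0),\qquad\varkappa^q=\frac1\pi\int_0^\pi\sin^q\theta\,d\theta.
$$
By Lemma~\ref{lem:rep}, $\Phi=(1-w^2)^{1/p}H\in H^p$. For a Laurent polynomial $Q(e^{i\theta})$ with real coefficients and large $N$,
$$
\int g_b\Re(e^{iN\theta}Q)\,dx=\frac12\Im\int_0^\pi E_b\overline Q\sin\theta\,d\theta.
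$$
By averaging, $\|\Re(e^{iN\theta}Q)\|_q^q\to\varkappa^q\int_0^\pi|Q|^q\sin\theta\,d\theta$. Such $Q$ are dense in the complex space $L_q([0;\pi],\sin\theta\,d\theta)$. So $\|H\|\le2\varkappa$.

Let $\mathcal B$ be the set of zero-free functions $H_1$ with real coefficients such that $(1-w^2)^{1/p}H_1\in H^p$ and $\|H_1\|\le2\varkappa$. We claim that
\begin{equation}\label{eq:max}
\Re\mathcal L(H_1)\le\Re\mathcal L(H),\qquad H_1\in\mathcal B.
\end{equation}
We have $\|H_1(\rho\,\cdot)\|\le\rho^{-1/p}\|H_1\|$ for $0<\rho<1$. So we may assume that $H_1=1/P$, where $P$ is a real polynomial without zeros in the closed disc. As in the classical Bernstein--Szeg\H o construction, put
$$
\sg=(2\varkappa^q)^{-1}|H_1|\,\phi_q(\sin(N\theta+\arg H_1)).
$$
The Fourier series of $\phi_q(\sin\varphi)$ starts with $2\varkappa^q\sin\varphi$ and contains only odd harmonics. For odd $l\ge3$, the function $|H_1|e^{il(N\theta+\arg H_1)}=e^{ilN\theta}H_1^{(l+1)/2}\overline P^{(l-1)/2}$ has only frequencies $\ge2N$ if $N\ge\deg P$. Hence $g\in\mathcal M$ and $E\to H_1$, while $\|g\|_p\to\|H_1\|/(2\varkappa)\le1$. Now \eqref{eq:max} follows from \eqref{eq:lim} and $Jg(b)\le\|g\|_pJg_b(b)$.

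By \eqref{eq:max}, $\Re\mathcal L(H)>0$. So $H\in\mathcal B$ by Hurwitz's theorem. Since $Jg_b\le A$ with equality at $b$, we have $(Jg_b)'(b)=0$. By \eqref{eq:lim}, $\mathcal L(H)$ is therefore real.

Let $\Phi_0$ be the outer factor of $\Phi$, and put
$$
H_1=\pm\lambda(1-w^2)^{-1/p}\sqrt{\Phi_0(w)\Phi_0(-w)},
$$
where $H_1(0)H(0)>0$ and $\|H_1\|=\|H\|$. By the Cauchy--Schwarz inequality, $\lambda\ge1$. So $|H_1(ir_0)|\ge|H(ir_0)|$, and equality requires that $\Phi$ be outer with $|\Phi(w)|=|\Phi(-w)|$ on the circle, that is, $H=H_1$. By H\"older's inequality, $H(H_1/H)^\epsilon\in\mathcal B$ for $0<\epsilon<1$. Substituting this into \eqref{eq:max} and differentiating at $\epsilon=0$, we get $\log|H_1(ir_0)/H(ir_0)|\le0$. Hence $H=H_1$ is even.
\end{proof}

\begin{lem}\label{lem:II}
If $m\ge cN$, then, for large $n$, the function $A$ has no local maxima in $[0;a)$.
\end{lem}

\begin{proof}
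For a local maximum point $b\in[0;a]$ with $\omega b\to\xi_b$, consider the property
\begin{equation}\label{eq:star}
Jg_b(\xi/\omega)/B\to\kappa_b\,\eta(\xi),\qquad\kappa_b\lim c_N(b)>0.
\end{equation}
If $r_0>0$, it holds by Lemma~\ref{lem:even} with $\kappa_b=H(ir_0)$, since $H$ is real and nonzero on the imaginary axis. If $r_0=0$, it holds provided that $\lim c_N(b)\ne0$. This is so for $b=a$, because $A(a)\ge cB$. Thus $\xi_a$ is a maximum point of $|\eta|$.

We claim that $\xi_a$ is the least nonnegative critical point of $\eta$. If $\gamma>0$, this holds because $\eta^2+(\eta')^2$ strictly decreases on $[0;\infty)$. If $\gamma=0$, then $y(\xi/\omega)/M\to\cos(\xi-\xi_a)$ for $y=Jg_a$. So $y$ has a critical point $a'$ with $\omega a'\to\xi_a-\pi$. We have $\int_{a'}^ay'\mathcal R\,dx=o(mM^2)$. Indeed, if $r_0=0$, then $\omega=o(m)$. If $r_0>0$, then, by Lemma~\ref{lem:even}, $\mathcal R(\xi/\omega)/(NB)$ tends to a multiple of $\eta$, and $\eta\eta'$ has integral zero over an interval of length $\pi$. By \eqref{eq:en},
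$$
0\le\mathcal E(a)-\mathcal E(a')=-2\pi mM^2(\xi_a-\pi/2+o(1)).
$$
So $\xi_a\le\pi/2$, which proves the claim.

Suppose that $[0;a)$ contains local maxima, and let $b$ be the one nearest to $a$. We check \eqref{eq:star} for $r_0=0$. If $c_N(b)\to0$, then $E_b\to0$ by Hurwitz's theorem, and so $A(b)=o(|Y_N(b)|+rB)$. On the other hand, $A(b)\ge c(|Y_N(b)|+|Y_{N+1}(b)|)$. By the claim, either $\eta(\xi_b)\ne0$, or $k$ is odd and $\xi_b=0$, in which case $|Y_{N+1}(b)|\sim B_{N+1}\ge crB$. Both cases give a contradiction, so \eqref{eq:star} holds.

Since $(Jg_b)'(b)=0$, we get $\eta'(\xi_b)=0$, that is, $\xi_b=\xi_a$. Both $\kappa_a\eta(\xi_a)$ and $\kappa_b\eta(\xi_a)$ are then positive. So $c_N(a)c_N(b)>0$, contrary to Lemma~\ref{lem:rep}.
\end{proof}

\section{The global maximum of $A_{n,k,p}$}

\begin{thm}\label{thm:main}
{\rm1)} For every compact set $\mathcal K\subset(1;\infty)$, there exists $n_0$ such that, for all $p\in\mathcal K$, $n\ge n_0$, and $0\le k\le n-1$, the maximum of $A_{n,k,p}$ is attained precisely at the local maximum points nearest to $0$. For even $k$, it is attained only at $0$.

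{\rm2)} There exists $\epsilon_0>0$ such that, for $|p-2|<\epsilon_0$, the same holds for all $n$ and $k$.
\end{thm}

\begin{proof}
1) Otherwise, there is a sequence with $n\to\infty$ along which some global maximum point $a>0$ is preceded by a local maximum in $[0;a)$. We may assume that $p$ and $m/N$ converge. This contradicts Lemma~\ref{lem:I} or Lemma~\ref{lem:II}. The assertion for even $k$ follows from (L).

2) By part~1) with $\mathcal K=[3/2;3]$, only finitely many pairs $(n,k)$ remain. Fix one of them. By~\cite{GS}, property (G) holds for $p=2$. As $p\to2$, Lemma~\ref{lem:F} gives $A_{n,k,p}\to A_{n,k,2}$ in $C^2_{\rm loc}(-1;1)$, and $A_{n,k,p}(a)\le\|e_{|a|}\|_q\le C(1-|a|)^{1/3}$. So the global maximum points converge to those for $p=2$. The critical points for $p=2$ are nondegenerate. Hence, on a compact subinterval, each of them continues uniquely with the same type, and no others appear. Thus (G) persists.
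\end{proof}

\section{The constants $\Lambda_{n,k,p}$ for even $k$}

Under the assumptions of Theorem~\ref{thm:main}, for even $k$ we obtain
$$
\Lambda_{n,k,p}=\frac1{2(m-1)!}\min_{u\in\mathcal P_{n-1}}\|x^{m-1}\sgn x-u\|_q.
$$
For $p=\infty$ and $m\ge2$, Kofanov's theorem~\cite{Kof}, in dual form, identifies $\Lambda_{n,k,\infty}$ with the uniform norm of the perfect spline $J(\sgn U_n)$. The next theorem locates and evaluates the maximum; its proof does not use that result. The cases $k=0$ and $k=n-1$ are due to~\cite{KS} and~\cite{GS2}.

\begin{thm}\label{thm:inf}
For every $n$ and every even $k\le n-1$, the function $A_{n,k,\infty}$ attains its maximum only at $0$, and
$$
\Lambda_{n,k,\infty}=\frac1{2^m\,m!}\sum_{l=0}^m(-1)^l\binom ml\,\Psi\Bigl(\frac{\pi(m-2l)}{2(n+1)}\Bigr),\qquad m=n-k,
$$
where $\Psi=\tan$ for odd $n$ and $\Psi=\sec$ for even $n$.
\end{thm}

\begin{proof}
Let $g\in\mathcal M$, $|g|\le1$, and $G=w^NE$. Then $\Im G$ is the Poisson integral of $\sg$, so $|\Im G|<1$. By Schwarz's lemma, $|\tanh(\pi G/4)|\le|w|^N$. Hence
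\begin{equation}\label{eq:schw}
|\Re G(w)|\le\tfrac4\pi\artanh|w|^N,\qquad|\Im G(w)|\le\tfrac4\pi\arctan|w|^N.
\end{equation}
Let $w(z)$ be the inverse of $z=(w+w^{-1})/2$, $|w|<1$. Moving the path in the proof of \eqref{eq:rep} to the ray $z=a-is$, we get
$$
Jg(a)=\Im\Bigl[(-i)^m\int_0^\infty\frac{s^{m-1}}{(m-1)!}\,G(w(a-is))\,ds\Bigr].
$$
This holds first for the Abel means of $\sg$, and then in general by dominated convergence. The level curves of $|w(z)|$ are ellipses with foci $\pm1$. So $|w(a-is)|\le e^{-v}$ for $s=\sinh v$, with strict inequality if $a\ne0$. We apply the first bound in \eqref{eq:schw} for odd $m$ and the second for even $m$, and integrate by parts. This gives, respectively,
$$
A(a)\le\frac{2N}{\pi\,m!}\int_0^\infty\frac{\sinh^mv}{\sinh Nv}\,dv,\qquad A(a)\le\frac{2N}{\pi\,m!}\int_0^\infty\frac{\sinh^mv}{\cosh Nv}\,dv,
$$
with strict inequality if $a\ne0$.

For $g=\sgn U_n$, we have $G=\frac4\pi\artanh w^N$. Since $k$ is even, on the imaginary axis $w^N$ is real for odd $m$ and purely imaginary for even $m$. So equality is attained at $a=0$. It remains to expand $\sinh^mv$ by the binomial formula and to use, for $|j|<N$,
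$$
\int_0^\infty\frac{\sinh jv}{\sinh Nv}\,dv=\frac\pi{2N}\tan\frac{\pi j}{2N},\qquad\int_0^\infty\frac{\cosh jv}{\cosh Nv}\,dv=\frac\pi{2N}\sec\frac{\pi j}{2N}.
$$
\end{proof}

The constants for the interval $[0;1]$ are obtained by multiplying by $2^{1/p-m}$.

\section{Symmetry of extremal functions}

Let $1<p<\infty$. A function $f\ne0$ is extremal for the embedding if and only if $f^{(n)}$ is a multiple of $g_a$ for a global maximum point $a$. The spline $S_a$ has the single knot $a$, so it can be even or odd only if $a=0$.

By Theorem~\ref{thm:loc}, for odd $k$ and all $n$, no extremal function is even or odd. For even $k$, under the assumptions of Theorem~\ref{thm:main}, the extremal function is unique up to a constant factor and, by \eqref{eq:refl}, it is even.

\begin{thebibliography}{9}

\bibitem{Kal} G.~A.~Kalyabin, \textit{Sharp estimates for derivatives of functions in the Sobolev classes $\Wo^r_2(-1,1)$}, Trudy Mat. Inst. Steklova \textbf{269} (2010), 143--149.

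\bibitem{MN} E.~V.~Mukoseeva and A.~I.~Nazarov, \textit{On symmetry of the extremal in some embedding theorems}, Zap. Nauchn. Sem. POMI \textbf{425} (2014), 35--45.

\bibitem{GS} T.~A.~Garmanova and I.~A.~Sheipak, \textit{On sharp estimates of even-order derivatives in Sobolev spaces}, Funktsional. Anal. i Prilozhen. \textbf{55}:1 (2021), 43--55; arXiv:2606.22646.

\bibitem{GS2} T.~A.~Garmanova and I.~A.~Sheipak, \textit{Exact estimates of high-order derivatives in Sobolev spaces}, arXiv:2208.12791.

\bibitem{NS} A.~I.~Nazarov and A.~P.~Shcheglova, \textit{A survey of results on 1D Steklov type inequalities}, Trudy Mat. Inst. Steklova \textbf{331} (2025), 141--154.

\bibitem{KS} D.~D.~Kazimirov and I.~A.~Sheipak, \textit{Exact estimates of functions in Sobolev spaces with uniform norm}, Dokl. Math. (2024).

\bibitem{G} T.~A.~Garmanova, \textit{On the relation between integral estimates of the first derivative and uniform estimates of functions in Sobolev spaces}, arXiv:2612.02815.

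\bibitem{DLO} P.~D.~Dragnev, A.~R.~Legg, and R.~Orive, \textit{On the best uniform polynomial approximation to the checkmark function}, arXiv:2102.09502.

\bibitem{Kof} V.~A.~Kofanov, \textit{Approximation in the mean of classes of differentiable functions by algebraic polynomials}, Math. USSR-Izv. \textbf{23}:2 (1984), 353--365.

\end{thebibliography}

\end{document}
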